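\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cl}[1]{\textup{\textsf{#1}}}
\newcommand{\sP}{\cl{\#P}}
\newcommand{\sPpoly}{\cl{\#P/poly}}
\newcommand{\GapP}{\cl{GapP}}
\newcommand{\prP}{\cl{prP}}
\newcommand{\prBPP}{\cl{prBPP}}
\newcommand{\CeqP}{\cl{C$_=$P}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\newcommand{\PhiM}{\Phi_{\mathrm M}}
\newcommand{\PhiS}{\Phi_{\mathrm S}}
\newcommand{\PhiX}{\Phi_{\mathrm X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
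\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{ex}[equation]{Example}

\title[The Mason, Stanley and XYZ defects are in $\sP$]{The Mason, Stanley and XYZ inequalities \\ have combinatorial proofs, unless randomness is powerful}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that the defects of Mason's inequality for forests, of Stanley's inequality for linear extensions, and of the XYZ inequality are in $\sP$, provided that randomized polynomial time can be derandomized ($\prBPP=\prP$). Under this standard hypothesis, this disproves three conjectures of Pak. With no hypothesis, the three defects are in $\sPpoly$, and each inequality is realized by an injection that can be computed and inverted in randomized polynomial time. The proof uses a general criterion for differences of approximable counting functions with polynomially bounded cancellation. To apply it to Stanley's inequality, which is often an equality, we prove a sharp strengthening that determines the defect up to a linear factor.
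\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $F(k)$ be the number of forests with $k$ edges in a graph $G$. Let $P$ be a poset with $n$ elements and $e(P)$ linear extensions, and let $N(a)$ be the number of linear extensions in which a given element $x$ has position~$a$. For an antichain $\{x,y,z\}$, write $P_{xy}$ for $P$ with the relation $x\prec y$ added, and similarly for several relations. These numbers satisfy three celebrated inequalities:
\begin{align}
F(k)^2 \ &\ge \ F(k-1)\,F(k+1), \label{eq:mason}\\
N(a)^2 \ &\ge \ N(a-1)\,N(a+1), \label{eq:stanley}\\
e(P)\,e(P_{xy,xz}) \ &\ge \ e(P_{xy})\,e(P_{xz}). \label{eq:xyz}
\end{align}
The first was conjectured by Mason \cite{Mas72} and was proved by Hodge theory \cite{HK12,Len13,AHK18}. The second was conjectured in \cite{CFG80}, and Stanley \cite{Sta81} derived it from the Alexandrov--Fenchel inequality. The third is Shepp's \emph{XYZ inequality} \cite{She82}, a consequence of the FKG inequality.

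Both sides of each inequality count pairs of simple objects. One would therefore like an injection from the right side into the left side, and a description of the pairs that it misses. No such proof has been found for any of the three.

Complexity theory offers an explanation for failures of this kind. Ikenmeyer, Pak and Panova \cite{IPP24} proved that the squared characters of the symmetric group are not in $\sP$ unless the polynomial hierarchy collapses, so that they count no efficiently recognizable objects. Pak \cite[\S\S5--6]{Pak24} conjectured that the \emph{defects} of \eqref{eq:mason}--\eqref{eq:xyz}, i.e., the left sides minus the right sides, are not in $\sP$ either. Chan and Pak \cite{CP24b} confirmed this, assuming that the hierarchy does not collapse, for the variant of \eqref{eq:stanley} in which the positions of at least two further elements are prescribed. We show that for the three inequalities themselves the answer is the opposite.

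\begin{theorem}\label{thm:main}
Let $\PhiM(G,k)$, $\PhiS(P,x,a)$ and $\PhiX(P,x,y,z)$ be the defects of \eqref{eq:mason}, \eqref{eq:stanley} and \eqref{eq:xyz}. All three functions are in $\sPpoly$. If $\prBPP=\prP$, then all three are in $\sP$.
\end{theorem}

The hypothesis $\prBPP=\prP$ is the promise version of $\cl{BPP}=\cl{P}$. It holds if some language decidable in time $2^{O(n)}$ requires circuits of size $2^{\Omega(n)}$ \cite{IW97}, and it is widely believed. It also holds if $\cl{P}=\cl{NP}$. A proof of any of the three conjectures would show that it is false.

Theorem~\ref{thm:main} is proved by constructing the injections. The terms in the next statement are defined in \S\ref{ss:inj}.

\begin{theorem}\label{thm:inj}
For each of \eqref{eq:mason}, \eqref{eq:stanley} and \eqref{eq:xyz}, there is a randomized efficient injection from the pairs counted by the right side into the pairs counted by the left side. If $\prBPP=\prP$, then there is an efficient injection.
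\end{theorem}

For \eqref{eq:mason} the same holds for all matroids, and the injection can be made to preserve the union and the intersection of a pair, see \S\ref{ss:forests} and \S\ref{ss:dowling}.

The three cases follow from one criterion. Informally, a family of sets of words is \emph{approximable} if one can estimate, in randomized polynomial time and with small relative error, how many of its words begin with a given prefix (see \S\ref{ss:approx}).

\begin{theorem}\label{thm:slack}
Let $(A_w)$ and $(B_w)$ be approximable families. Suppose that there is a polynomial $p\ge1$ such that, for all inputs $w$,
\begin{equation}\label{eq:slack}
|B_w| \ \le \ p(|w|)\cdot\big(|A_w|-|B_w|\big).
\end{equation}
Then there is a randomized efficient injection $B_w\to A_w$. If $\prBPP=\prP$, then there is an efficient injection.
\end{theorem}

Thus, for approximable sets, any proof of an inequality with a little room to spare can be converted into an injection, whatever tools the proof uses. For \eqref{eq:mason} and \eqref{eq:xyz} the room is supplied by known theorems. Stanley's inequality has no such room: it is often an equality, and its two sides can agree up to an exponentially small relative error. We first cancel the pairs that can be matched trivially, and then prove that there is room in what remains. Let $N^{\rL}(b)$ be the number of linear extensions in which $x$ has position $b$ and the element in position $b-1$ is smaller than $x$ in~$P$.

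\begin{theorem}\label{thm:sharp}
For every poset $P$ with $n$ elements, every $x\in P$ and all $2\le a\le n-1$,
\[
(a-2)\,\big(N(a)^2-N(a-1)\,N(a+1)\big) \ \ge \ N(a-1)\,N^{\rL}(a+1).
\]
\end{theorem}

The factor $a-2$ is optimal for every $a\ge 3$ (Example~\ref{ex:tight}). As a byproduct we obtain a stability theorem for Stanley's inequality and a short proof of its equality conditions (Corollary~\ref{cor:stab}).

\subsection{$\sP$, injections and combinatorial interpretations}\label{ss:inj}
A function $f:\{0,1\}^*\to\NN$ is in $\sP$ if $f(w)$ is the number of words of polynomially bounded length accepted by a polynomial time test with input~$w$. As in \cite{IP22,IPP24,Pak24}, we use membership in $\sP$ as the definition of a combinatorial interpretation. The class $\GapP$ consists of the differences of $\sP$ functions, and it contains the three defects. We write $f\in\sPpoly$ if $f(w)=g(w,r_{|w|})$ for some $g\in\sP$ and some words $r_0,r_1,\ldots$ of polynomially bounded length.

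Let $(U_w)$ and $(V_w)$ be families of sets of words of polynomially bounded length, with membership decidable in polynomial time. An \emph{efficient injection} $U_w\to V_w$ is a family of injections $\iota_w$ together with a polynomial time algorithm that does two things. Given $w$ and $u\in U_w$, it computes $\iota_w(u)$. Given $w$ and $v\in V_w$, it computes the preimage of $v$ or reports that there is none.

For a \emph{randomized efficient injection}, the algorithm also receives an integer $s$ in unary and a \emph{seed}~$r$, whose length is a polynomial in $|w|+s$. For each $w$ and for all but a $2^{-s}$ fraction of the seeds, it must behave as above on all of $U_w$ and $V_w$, for some injection $\iota_{w,r}$. So the random choice is made once, and it selects an entire injection.

\begin{proposition}\label{pro:inj}
Let $f(w)=|V_w|-|U_w|$. If there is an efficient injection $U_w\to V_w$, then $f\in\sP$. If there is a randomized efficient injection, then $f\in\sPpoly$.
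\end{proposition}

\begin{proof}
The function $f$ counts the elements of $V_w$ with no preimage. In the randomized case take $s=|w|+1$. By the union bound, some seed works for all inputs of length $|w|$.
\end{proof}

\subsection{Related work}
The question of which combinatorial inequalities have defects in $\sP$ was raised in \cite{Pak19}. Ikenmeyer and Pak \cite{IP22} developed oracle separations for it. The unrelativized negative results in \cite{IPP24,CP24b} come from the hardness of deciding whether a function vanishes. That method cannot apply to \eqref{eq:stanley}, whose equality cases are decidable in polynomial time by a theorem of Shenfeld and van Handel \cite{SvH23}; see \cite{CP24a} for a second proof.

Injective proofs are known for several relatives of our inequalities. These include matchings in place of forests \cite{Kra96}, Stanley's inequality in width two \cite{CFG80}, and order-preserving maps in place of linear extensions \cite{DDP84}.

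The result closest in spirit to Theorem~\ref{thm:main} is due to Hodges and Yin \cite{HY26}. They place the Schubert coefficients in $\sPpoly$, and in $\sP$ under hardness hypotheses, one of which is a strengthening of the hypothesis in \cite{IW97}. They count solutions of a generic polynomial system, which is a different method from ours.

The proof of Theorem~\ref{thm:slack} uses arithmetic coding. Turning counts of prefixes into a numbering of a set is an idea from data compression \cite{GS91,TVZ05}, and it is closely related to the reduction of sampling to approximate counting \cite{JVV86}. What we add is the comparison of two such numberings, which yields an exact injection from approximate counts.

The proof of Theorem~\ref{thm:sharp} starts from Stanley's polytopes \cite{Sta81}. The idea of perturbing in directions indexed by order ideals was suggested by the work of Leake, Lindberg and Oveis Gharan on path complexes \cite{LLO25}. The body that we attach is similar to the cap bodies in the theory of extremals of the Alexandrov--Fenchel inequality, see \cite{Sch14,SvH23}.

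\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and $r_+=\max\{r,0\}$. The indicator vector of a set $I$ is $\one_I$.

A \emph{linear extension} of a poset $P$ is a word $y_1\cdots y_n$ that lists all its elements once, such that $y_i\prec y_j$ implies $i<j$. The set of linear extensions is $\cE(P)$. An \emph{ideal} is a downward closed subset $I$. We regard $I$ and its complement $P-I$ as induced subposets.

Fix $x\in P$, and let $\cN(b)$ be the set of linear extensions with $y_b=x$. Put
\[
\cN^{\rL}(b)=\{y_1\cdots y_n\in\cN(b) \mid y_{b-1}\prec x\},\qquad
\cN^{\rR}(b)=\{y_1\cdots y_n\in\cN(b) \mid y_{b+1}\succ x\},
\]
for $b\ge2$ and $b\le n-1$, respectively. Their complements in $\cN(b)$ are $\overline{\cN}{}^{\rL}(b)$ and $\overline{\cN}{}^{\rR}(b)$. We denote the sizes of $\cN(b)$, $\cN^{\rL}(b)$ and $\cN^{\rR}(b)$ by $N(b)$, $N^{\rL}(b)$ and $N^{\rR}(b)$. For $a\notin\{2,\ldots,n-1\}$ the right side of \eqref{eq:stanley} vanishes, so we always assume $2\le a\le n-1$ when discussing that inequality.

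\begin{lemma}\label{lem:ratio}
Suppose that $d_-$ elements are smaller than $x$ and $d_+$ elements are larger. Then $N(b)>0$ if and only if $d_-<b\le n-d_+$. If $N(b)$ and $N(b+1)$ are positive, then their ratio lies in $[1/n,n]$.
\end{lemma}

\begin{proof}
The condition is necessary, and $N(d_-+1)>0$. Let $b<n-d_+$. In a linear extension from $\cN(b)$, some element after $x$ is not larger than $x$. Let $y$ be the first such element. The elements between $x$ and $y$ are larger than $x$, so none of them is smaller than $y$. Hence we can move $y$ to the place immediately before $x$. This map $\cN(b)\to\cN(b+1)$ is at most $n$-to-one, so $N(b)\le nN(b+1)$. This proves sufficiency and one of the two bounds. The other bound follows by passing to the dual poset.
\end{proof}

\subsection{Mixed volumes}\label{ss:mixed}
A \emph{convex body} is a nonempty compact convex subset of $\RR^d$, possibly of lower dimension. Its support function is $h_M(u)=\max_{t\in M}\langle u,t\rangle$. The mixed volume $V(K_1,\ldots,K_d)$ is nonnegative, symmetric, linear in each argument with respect to Minkowski addition, and monotone under inclusion. We write $K[i]$ for $i$ copies of~$K$.

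We use two standard facts, see \cite[\S5.1 and \S7.3]{Sch14}. If $X$ is a $d$-dimensional polytope whose facets $F$ have outer unit normals $u_F$, then
\begin{equation}\label{eq:mink}
d\cdot V\big(M,X[d-1]\big) \ = \ \sum_F h_M(u_F)\,\vol_{d-1}(F).
\end{equation}
For a fixed list $\mathbf K$ of $d-2$ convex bodies, the \emph{Alexandrov--Fenchel inequality} states that
\begin{equation}\label{eq:AF}
V(M,K,\mathbf K)^2 \ \ge \ V(M,M,\mathbf K)\,V(K,K,\mathbf K).
\end{equation}

\section{Computational Complexity}

\subsection{Approximate counting and derandomization}
Let $g:\{0,1\}^*\to\NN$ be bounded by $2^{t(|w|)}$ for a polynomial $t$. A rational number $E$ \emph{approximates $g(w)$ within a factor} $\gamma$ if $g(w)/\gamma\le E\le\gamma\, g(w)$. In particular, $E=0$ if and only if $g(w)=0$. An \emph{FPRAS} for $g$ is a randomized polynomial time algorithm that, given $w$ and an integer $q$ in unary, approximates $g(w)$ within a factor $1+1/q$ with probability at least $3/4$. Taking the median of $O(s)$ runs reduces the probability of failure to $2^{-s}$.

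The hypothesis $\prBPP=\prP$ says that every promise problem with a bounded-error randomized polynomial time algorithm has a deterministic one. We recall its standard consequence.

\begin{lemma}\label{lem:derand}
Assume $\prBPP=\prP$. If $g$ has an FPRAS, then $g(w)$ can be approximated within a factor $1+1/q$ in deterministic time polynomial in $|w|+q$.
\end{lemma}

\begin{proof}
Given $w$, $q$ and a rational $\tau>0$, the FPRAS distinguishes $g(w)\ge(1+1/q)\tau$ (``yes'') from $g(w)\le\tau$ (``no''). By hypothesis, so does a deterministic algorithm. Run it on $\tau_j=\frac12(1+1/q)^j$ for $j=0,1,\ldots$, and stop at the first answer ``no''. This happens after polynomially many steps. If it happens at $j=0$, then $g(w)<1$, so $g(w)=0$. Otherwise $\tau_{j-1}<g(w)<\tau_{j+1}$, and we output $\tau_j$.
\end{proof}

We use the following two algorithms as black boxes.
\begin{enumerate}
\item[(A1)] There is an FPRAS for $e(P)$. Linear extensions can be sampled within total variation distance $\delta$ of the uniform distribution in time polynomial in $n$ and $1/\delta$ \cite{DFK91,BD99}.
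\item[(A2)] There is an FPRAS for the number of bases of a matroid given by an independence oracle \cite{ALOV24a}.
\end{enumerate}

\subsection{Approximable families}\label{ss:approx}
For a set $S$ of words, let $S(u)$ be the set of its words that begin with~$u$. Consider a family of sets $S_w\subseteq\{0,1\}^{\ell(w)}$, where $\ell(w)$ is polynomially bounded, and both $\ell(w)$ and membership in $S_w$ are computable in polynomial time. The family is \emph{approximable} if the function $(w,u)\mapsto|S_w(u)|$ has an FPRAS.

Words over an alphabet of polynomial size are encoded letter by letter. It suffices to treat prefixes made of whole letters, since any other prefix count is a sum of polynomially many of those. We also allow any change of encoding that is computable in both directions in polynomial time; this does not affect the existence of efficient injections.

Approximable families are closed under two operations. The first is the Cartesian product, encoded by concatenation. The second is the disjoint union of polynomially many members whose indices are computable in polynomial time, encoded by writing the index first and padding with zeros. In both cases the new prefix counts are products or sums of the old ones.

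\subsection{From approximate counts to exact injections}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Fix $w$ and drop it from the notation. After padding, $A,B\subseteq\{0,1\}^\ell$. Let $m=\lceil p(|w|)\rceil$, so that $(1+1/m)|B|\le|A|$. Put
\[
\gamma:=1+\frac1{8m(2\ell+1)},\qquad \kappa:=\gamma^{2\ell+1}.
\]
Then $\kappa^4\le e^{1/(2m)}\le1+1/m$, and hence
\begin{equation}\label{eq:kappa}
\kappa^4\,|B| \ \le \ |A|.
\end{equation}

Suppose that for $S\in\{A,B\}$ we have a polynomial time computable function $E_S$, such that $E_S(u)$ approximates $|S(u)|$ within a factor $\gamma$ for \emph{every} word $u$ of length at most $\ell$. If $\prBPP=\prP$, then Lemma~\ref{lem:derand} provides such functions. In the randomized setting, reduce the probability of failure of the FPRAS to $2^{-\ell-s-2}$, and use the same seed for all $u$. There are fewer than $2^{\ell+2}$ pairs $(S,u)$, so all but a $2^{-s}$ fraction of the seeds give such functions. The rest of the construction is deterministic.

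\smallskip
\emph{Intervals.} We assign to each $u$ a half-open interval $J_S(u)$ of length $W_S(u)$. The empty word receives $[0,W_S)$, where $W_S$ is the estimate of $|S|$. If $S(u)\neq\varnothing$ and $|u|<\ell$, cut $J_S(u)$ into a left part $J_S(u0)$ and a right part $J_S(u1)$, of lengths
\[
W_S(ui) \ := \ W_S(u)\cdot\frac{E_S(ui)}{E_S(u0)+E_S(u1)}\,,\qquad i\in\{0,1\}.
\]
The fraction approximates $|S(ui)|/|S(u)|$ within a factor $\gamma^2$. By induction, $W_S(u)$ approximates $|S(u)|$ within a factor $\gamma^{2|u|+1}\le\kappa$. Therefore the intervals $J_S(v)$ with $v\in S$ partition $[0,W_S)$, and
\begin{equation}\label{eq:lengths}
1/\kappa\le W_S(v)\le\kappa\quad\text{for all } v\in S,\qquad\quad |S|/\kappa\le W_S\le\kappa\,|S|.
\end{equation}
The endpoints are rational numbers of polynomial size. By descending one letter at a time, we can compute $J_S(v)$ from $v$ in polynomial time. In the same way we can find the word $v\in S$ whose interval contains a given rational point of $[0,W_S)$.

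\smallskip
\emph{The injection.} For $v\in B$, let $\xi(v)$ be $\kappa^2$ times the left endpoint of $J_B(v)$. By \eqref{eq:kappa} and \eqref{eq:lengths},
\[
0 \ \le \ \xi(v) \ < \ \kappa^2W_B \ \le \ \kappa^3|B| \ \le \ |A|/\kappa \ \le \ W_A.
\]
Define $\iota(v)$ to be the word in $A$ whose interval contains $\xi(v)$. By \eqref{eq:lengths}, the points $\xi(v)$ are at distance at least $\kappa$ from each other, while the intervals of $A$ are half-open and have length at most $\kappa$. So $\iota$ is injective.

\smallskip
\emph{The inverse.} Let $v'\in A$, and let $\alpha$ be the left endpoint of $J_A(v')$. The only possible preimage of $v'$ is the first $v\in B$ with $\xi(v)\ge\alpha$. If $\alpha/\kappa^2\ge W_B$, there is no such $v$. Otherwise, locate the interval of $B$ that contains $\alpha/\kappa^2$. The candidate $v$ is the word of this interval if $\alpha/\kappa^2$ is its left endpoint. If not, it is the word of the next interval, provided that there is one. It remains to test whether $\iota(v)=v'$.
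\end{proof}

\section{Main result}
In \S\ref{ss:formula} and \S\ref{ss:sharp} we prove Theorem~\ref{thm:sharp}. In \S\ref{ss:cancel} and \S\ref{ss:fpras} we verify the hypotheses of Theorem~\ref{thm:slack} for Stanley's inequality, and in \S\ref{ss:forests} we do so for the other two.

\subsection{A mixed volume formula}\label{ss:formula}
Let $Y$ be the set of elements of $P$ other than $x$, and let $d=n-1$. For $t\in\RR^Y$ we use the convention $t_x:=0$. Define the cone
\[
\cC \ := \ \{t\in\RR^Y \mid t_y\le t_z \text{ whenever } y\prec z \text{ in } P\},
\]
and the three polytopes
\[
K_+:=\cC\cap[0,1]^Y,\qquad K_-:=\cC\cap[-1,0]^Y,\qquad
T:=\Big\{t\in\cC\cap\RR_{\le0}^Y \ \Big| \ -\sum_{y\in Y}t_y\le1\Big\}.
\]
Up to translation, $K_+$ and $K_-$ are the polytopes used by Stanley. The role of $T$ is to make the ideals of $P$ visible in mixed volumes.

Let $\cJ_m$ be the set of ideals of $P$ that have $m$ elements and do not contain $x$. Note that $-\one_I\in K_-$ for $I\in\cJ_m$. For $b>m$, let $N(b;I)$ be the number of linear extensions in $\cN(b)$ whose first $m$ letters form the set $I$. Thus $N(b)=\sum_{I\in\cJ_m}N(b;I)$.

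\begin{lemma}\label{lem:formula}
Let $M$ be a convex body with $0\in M\subseteq\cC\cap\RR_{\le0}^Y$, and let $1\le m<b\le n$. Then
\[
m!\,d!\ V\big(M,\,T[m-1],\,K_-[b-m-1],\,K_+[n-b]\big) \ = \ \sum_{I\in\cJ_m}h_M(-\one_I)\,N(b;I).
\]
\end{lemma}

\begin{proof}
For $\lambda,\mu,\nu>0$, let $X:=\lambda T+\mu K_-+\nu K_+$. We claim that
\begin{equation}\label{eq:X}
X \ = \ \Big\{t\in\cC \ \Big| \ t_y\le\nu \text{ for all } y\in Y,\ \ \sum_{y\in Y}(-t_y-\mu)_+\le\lambda\Big\}.
\end{equation}
The inclusion $\subseteq$ holds because the summand $t'\in\lambda T$ of a point $t\in X$ satisfies $(-t_y-\mu)_+\le-t'_y$. For the other inclusion, apply to each coordinate of $t$ the identity
\[
r \ = \ \min\{r+\mu,0\} \ + \ \max\{\min\{r,0\},-\mu\} \ + \ \max\{r,0\}.
\]
Each of the three terms is a nondecreasing function of $r$ that vanishes at $0$. So the three resulting vectors lie in $\cC$, and hence in $\lambda T$, $\mu K_-$ and $\nu K_+$, respectively.

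By \eqref{eq:X}, the polytope $X$ is $d$-dimensional, and it is defined by inequalities of three kinds:
\[
t_y\le t_z\ \ (y\prec z),\qquad t_y\le\nu\ \ (y\in Y),\qquad -\sum_{y\in I}t_y\le\lambda+\mu|I|\ \ (\varnothing\ne I\subseteq Y).
\]
By the assumptions on $M$, the function $h_M$ vanishes on the outer normals of the first two kinds. Let $F_I$ be the face on which the inequality indexed by $I$ is tight. A point $t\in X$ lies in $F_I$ if and only if
\[
t_y\le-\mu\ \text{ for } y\in I,\qquad t_y\ge-\mu\ \text{ for } y\in Y\setminus I,\qquad \sum_{y\in I}(-t_y-\mu)=\lambda.
\]
If $F_I$ is a facet, then a generic point of it has no coordinate equal to $-\mu$. In that case $I=\{y\mid t_y<-\mu\}$ is an ideal that does not contain $x$.

Now let $I\in\cJ_m$. The relations between $I$ and $P-I$ hold automatically under the conditions above, so $F_I$ is a product of two polytopes. The first lies in $\RR^I$. It consists of $e(I)$ out of the $m!$ congruent pieces into which the orderings of the coordinates cut a simplex of volume $\sqrt m\,\lambda^{m-1}/(m-1)!$. The second is the set of order-preserving maps $P-I\to[-\mu,\nu]$ that send $x$ to $0$. It is a union of products of two simplices, one product for each linear extension of $P-I$. Multiplying the volumes gives
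\[
\vol_{d-1}(F_I) \ = \ \frac{\sqrt m}{m!}\,\sum_{b=m+1}^{n}N(b;I)\ \frac{\lambda^{m-1}}{(m-1)!}\ \frac{\mu^{b-m-1}}{(b-m-1)!}\ \frac{\nu^{n-b}}{(n-b)!}\,.
\]
The outer unit normal of $F_I$ is $-\one_I/\sqrt m$. Substitute this into the right side of \eqref{eq:mink}. By multilinearity, the left side of \eqref{eq:mink} equals
\[
d!\sum_{i+j+k=d-1}V\big(M,T[i],K_-[j],K_+[k]\big)\ \frac{\lambda^i}{i!}\,\frac{\mu^j}{j!}\,\frac{\nu^k}{k!}\,.
\]
Comparing coefficients proves the lemma.
\end{proof}

\subsection{A sharp form of Stanley's inequality}\label{ss:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $N(1)>0$, then $x$ is minimal and $N^{\rL}(3)=0$. This settles the case $a=2$. Let $a\ge3$, and for convex bodies $M,K$ put
\[
Q(M,K) \ := \ (a-2)!\,d!\ V\big(M,\,K,\,T[a-2],\,K_+[n-a-1]\big).
\]
We have $h_T(-\one_I)=1$ for all $I\in\cJ_{a-2}$. Lemma~\ref{lem:formula} with $M=T$, $m=a-2$ and $b=a-1$ therefore gives
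\begin{equation}\label{eq:Q1}
Q(K_+,K_+) \ = \ N(a-1).
\end{equation}
For any $M$ as in the lemma, the choices $m=a-1$ and $b\in\{a,a+1\}$ give
\begin{equation}\label{eq:Q2}
Q(M,K_+)=\sum_{I\in\cJ_{a-1}}\frac{h_M(-\one_I)}{a-1}\,N(a;I),\qquad
Q(M,K_-)=\sum_{I\in\cJ_{a-1}}\frac{h_M(-\one_I)}{a-1}\,N(a+1;I).
\end{equation}

Call $I\in\cJ_{a-1}$ \emph{incomplete} if some element smaller than $x$ is missing from $I$. For such an ideal, $N(a;I)=0$. Moreover, a linear extension in $\cN(a+1)$ lies in $\cN^{\rL}(a+1)$ if and only if its first $a-1$ letters form an incomplete ideal. Define
\[
c:=\frac{a-1}{a-2}\,,\qquad M \ := \ \conv\Big(K_-\cup\{-c\,\one_I \mid I\in\cJ_{a-1}\text{ is incomplete}\}\Big).
\]
This body satisfies the assumptions of Lemma~\ref{lem:formula}. For $I\in\cJ_{a-1}$ we have $h_{K_-}(-\one_I)=a-1$. For distinct $I,I'\in\cJ_{a-1}$ we have $c\,|I\cap I'|\le c\,(a-2)=a-1$. Hence
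\[
\frac{h_M(-\one_I)}{a-1} \ = \ \begin{cases}c&\text{if $I$ is incomplete},\\ 1&\text{otherwise}.\end{cases}
\]
Now \eqref{eq:Q2} becomes
\[
Q(M,K_+)=N(a),\qquad Q(M,K_-)=N(a+1)+\frac{N^{\rL}(a+1)}{a-2}\,.
\]
Since $K_-\subseteq M$, monotonicity gives $Q(M,M)\ge Q(M,K_-)$. Together with \eqref{eq:AF} and \eqref{eq:Q1}, this yields
\[
N(a)^2 \ \ge \ Q(M,M)\,Q(K_+,K_+) \ \ge \ N(a-1)\Big(N(a+1)+\frac{N^{\rL}(a+1)}{a-2}\Big).\qedhere
\]
\end{proof}

\begin{ex}\label{ex:tight}
Let $P$ have the single relation $y\prec x$, and put $D=(n-2)!$. Then $N(b)=(b-1)D$, and $N^{\rL}(b)=D$ for $b\ge2$. Both sides in Theorem~\ref{thm:sharp} are equal to $(a-2)D^2$.
\end{ex}

\subsection{Removing the trivial pairs}\label{ss:cancel}
Exchanging $x$ with an incomparable neighbor gives two bijections
\[
\overline{\cN}{}^{\rR}(a-1)\to\overline{\cN}{}^{\rL}(a),\qquad \overline{\cN}{}^{\rL}(a+1)\to\overline{\cN}{}^{\rR}(a).
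\]
Their product matches a subset of $\cN(a-1)\times\cN(a+1)$ with a subset of $\cN(a)\times\cN(a)$. The unmatched pairs on the two sides form, respectively, the sets
\begin{equation}\label{eq:AB}
\begin{aligned}
B \ &:= \ \big(\cN^{\rR}(a-1)\times\cN(a+1)\big)\ \sqcup\ \big(\overline{\cN}{}^{\rR}(a-1)\times\cN^{\rL}(a+1)\big),\\
A \ &:= \ \big(\cN^{\rL}(a)\times\cN(a)\big)\ \sqcup\ \big(\overline{\cN}{}^{\rL}(a)\times\cN^{\rR}(a)\big).
\end{aligned}
\end{equation}
In particular, $\PhiS=|A|-|B|$.

\begin{proposition}\label{pro:slackS}
For the sets in \eqref{eq:AB} we have $|B|\le(n-3)\,\big(|A|-|B|\big)$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:sharp} to $P$ at position $a$, and to the dual poset at position $n+1-a$. This gives
\[
|B| \ \le \ N(a-1)\,N^{\rL}(a+1)+N^{\rR}(a-1)\,N(a+1) \ \le \ (a-2)\,\PhiS+(n-a-1)\,\PhiS.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:stab}
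Let $\Psi:=N(a)^2-\big(N(a)-N^{\rL}(a)\big)\big(N(a)-N^{\rR}(a)\big)$. Then
\[
\frac{\Psi}{n-2} \ \le \ N(a)^2-N(a-1)\,N(a+1) \ \le \ \Psi.
\]
In particular, \eqref{eq:stanley} is an equality if and only if, in every linear extension in $\cN(a)$, both neighbors of $x$ are incomparable to $x$.
\end{corollary}

\begin{proof}
We have $\Psi=|A|=\PhiS+|B|$, so the bounds follow from Proposition~\ref{pro:slackS}. Finally, $\Psi=0$ if and only if $N^{\rL}(a)=N^{\rR}(a)=0$.
\end{proof}

The last sentence of the corollary is the equality condition of \cite{SvH23}.

\subsection{Approximating the unmatched pairs}\label{ss:fpras}
The set $\cN(a)$ can be an exponentially small part of $\cE(P)$, so (A1) does not apply directly. We attach two chains to $x$ in order to make position $a$ likely.

\begin{lemma}\label{lem:fpras}
The function $(P,x,a)\mapsto N(a)$, for $1\le a\le n$, has an FPRAS.
\end{lemma}

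\begin{proof}
By Lemma~\ref{lem:ratio}, the support of $N$ is an explicit interval, and we may assume that it contains~$a$. Let $q=2n^3$ and $n\le p\le3n^5$. Form the poset $P_p$ by adding a chain of $p$ new elements below $x$ and a chain of $q$ new elements above $x$. The number of linear extensions of $P_p$ that restrict to an element of $\cN(b)$ is
\[
\omega_b \ = \ N(b)\binom{b-1+p}{p}\binom{n-b+q}{q}.
\]
For $b$ and $b+1$ in the support,
\[
\frac{\omega_{b+1}}{\omega_b} \ = \ \frac{N(b+1)}{N(b)}\cdot\frac{b+p}{b}\cdot\frac{n-b}{n-b+q}\,.
\]
By \eqref{eq:stanley}, this ratio is nonincreasing in $b$. By Lemma~\ref{lem:ratio}, it is less than $1$ for $p=n$ and at least $1$ for $p=3n^5$. Increasing $p$ by one multiplies it by at most $1+1/n$.

If $a$ is the least element of the support, take $p=n$. Otherwise take the least $p$ with $\omega_a\ge\omega_{a-1}$, so that $\omega_a/\omega_{a-1}\le1+1/n$. In both cases $\omega_b\le(1+1/n)^n\omega_a\le3\,\omega_a$ for all $b$. Thus, for at least one $p$, the probability $\pi_p:=\omega_a/e(P_p)$ is at least $1/(3n)$.

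Given $0<\varepsilon\le1$, use the sampler in (A1) to estimate all $\pi_p$ within an additive error $\varepsilon/(100n)$, with probability at least $9/10$. The largest estimate is then at least $1/(4n)$, so its relative error is $O(\varepsilon)$. For the corresponding $p$, multiply it by an estimate of $e(P_p)$, and divide by the two binomial coefficients in $\omega_a$.
\end{proof}

\begin{proposition}\label{pro:approxS}
The families $\cE(P)$ and $\cN(b)$, and the families $A$ and $B$ in \eqref{eq:AB}, are approximable.
\end{proposition}

\begin{proof}
A word that is a prefix of a linear extension lists an ideal $I$. Its completions in $\cE(P)$ are the linear extensions of $P-I$. Its completions in $\cN(b)$ are either none, or all linear extensions of $P-I$, or those with $x$ in position $b-|I|$. So the first two families are approximable by (A1) and Lemma~\ref{lem:fpras}.

Now fix $y\ne x$, and consider the linear extensions in which $x$ and $y$ occupy positions $b$ and $b+1$ in a prescribed order. There are none if this order contradicts $P$, or if some element lies strictly between $x$ and $y$ in $P$. Otherwise, identifying $x$ with $y$ gives a poset $P'$, and the extensions in question correspond to the linear extensions of $P'$ that have the merged element in position $b$. Splitting according to the relevant neighbor $y$ of $x$, we see that each of $\cN^{\rL}(b)$, $\cN^{\rR}(b)$, $\overline{\cN}{}^{\rL}(b)$ and $\overline{\cN}{}^{\rR}(b)$ is a disjoint union of at most $n$ sets of this form. The closure properties in \S\ref{ss:approx} complete the proof.
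\end{proof}

\subsection{Forests and the XYZ inequality}\label{ss:forests}
Let $\cF(k)$ be the set of independent sets of size $k$ in a matroid with $n$ elements, and let $F(k)=|\cF(k)|$. For a graphic matroid these are the forests. It was proved in \cite{ALOV24b,BH20} that
\begin{equation}\label{eq:ulc}
F(k)^2 \ \ge \ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)F(k-1)\,F(k+1)\qquad\text{for } 1\le k\le n-1.
\end{equation}

\begin{proposition}\label{pro:mason}
For $1\le k\le n-1$, the sets $A=\cF(k)\times\cF(k)$ and $B=\cF(k-1)\times\cF(k+1)$ are approximable, given an independence oracle, and they satisfy \eqref{eq:slack}. The same is true for $[k]\times A$ and $[k+1]\times B$.
\end{proposition}

\begin{proof}
Encode sets by their indicator vectors. A prefix forces a set $C$ to be included and a set $D$ to be excluded. Its completions in $\cF(k)$ are either none, or the bases of the matroid obtained by contracting $C$, deleting $D$ and truncating to rank $k-|C|$. So approximability follows from (A2). In both cases \eqref{eq:ulc} gives \eqref{eq:slack} with the factor $n$.
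\end{proof}

The second pair of sets corresponds to Mason's stronger inequality $k\,F(k)^2\ge(k+1)\,F(k-1)\,F(k+1)$. So Theorems~\ref{thm:main} and~\ref{thm:inj} will hold for both forms, and for every class of matroids with a polynomial time independence test. The randomized injections use only the oracle.

For \eqref{eq:xyz}, split $\cE(P)$ into the four sets $\cE_{\mathrm{first}}$, $\cE_{\mathrm{last}}$, $\cE_{yxz}$ and $\cE_{zxy}$. The first two consist of the linear extensions in which $x$ comes first, respectively last, among $x,y,z$. The other two consist of those in which the three elements appear in the indicated order. The two sides of \eqref{eq:xyz} count
\[
\cE(P)\times\cE_{\mathrm{first}}\qquad\text{and}\qquad(\cE_{\mathrm{first}}\sqcup\cE_{zxy})\times(\cE_{\mathrm{first}}\sqcup\cE_{yxz}).
\]
In the second set, keep every pair whose second entry is in $\cE_{\mathrm{first}}$, and reverse every pair in $\cE_{\mathrm{first}}\times\cE_{yxz}$. This leaves unmatched the sets
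\begin{equation}\label{eq:ABX}
A:=\cE_{\mathrm{last}}\times\cE_{\mathrm{first}}\qquad\text{and}\qquad B:=\cE_{zxy}\times\cE_{yxz}.
\end{equation}

\begin{proposition}\label{pro:xyz}
The sets in \eqref{eq:ABX} are approximable, and they satisfy \eqref{eq:slack}.
\end{proposition}

\begin{proof}
Each of the four factors is the set of linear extensions of a poset, so Proposition~\ref{pro:approxS} applies. Fishburn \cite{Fis84} proved that $|B|/|A|$ is at most $(n-1)^2/(n+1)^2$ for odd $n$, and at most $(n-2)/(n+2)$ for even $n$. In both cases $(1+1/n)|B|\le|A|$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
If the right side of an inequality counts the empty set because $k$ or $a$ is out of range, there is nothing to do. For \eqref{eq:mason}, apply Theorem~\ref{thm:slack} to the sets in Proposition~\ref{pro:mason}.

For \eqref{eq:stanley}, Propositions~\ref{pro:slackS} and~\ref{pro:approxS} allow us to apply Theorem~\ref{thm:slack} to the sets in \eqref{eq:AB}. Extend the resulting injection $B\to A$ by the bijection from \S\ref{ss:cancel}. This bijection and its inverse are computable in polynomial time, as is membership in $A$ and $B$.

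For \eqref{eq:xyz}, argue in the same way with Proposition~\ref{pro:xyz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This follows from Theorem~\ref{thm:inj} and Proposition~\ref{pro:inj}.
\end{proof}

\section{Additional Remarks}

\subsection{Room is necessary}
Condition \eqref{eq:slack} cannot be replaced by $|B_w|\le|A_w|$, unless the polynomial hierarchy collapses. Let $S$ and $S'$ be the sets of satisfying assignments of two DNF formulas in the same variables. These families are approximable \cite{KLM89}, and hence so are
\[
A=(S\times S)\sqcup(S'\times S')\qquad\text{and}\qquad B=(S\times S')\sqcup(S'\times S).
\]
Here $|A|-|B|=(|S|-|S'|)^2\ge0$. Negating the formulas shows that deciding $|S|=|S'|$ is $\CeqP$-complete. By the argument of \cite{IPP24}, this square is therefore not in $\sP$ unless $\cl{coNP}=\CeqP$. So the obstruction found in \cite{IPP24} and the criterion of Theorem~\ref{thm:slack} are separated by the amount of cancellation.

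\subsection{Injections that preserve the union}\label{ss:dowling}
Dowling conjectured that \eqref{eq:mason} holds coefficientwise for the generating polynomials $\sum_{I\in\cF(k)}\prod_{i\in I}z_i$, and Zhao conjectured that it does so with the additional factor $1+1/k$. Dowling's conjecture is proved in \cite{CCLW26}, and both are proved in \cite{AC+26}. There is also now an FPRAS for the number of common bases of two matroids given by independence oracles \cite{OAI26,CL26}. These results give a refinement.

\begin{proposition}
The injections $\cF(k-1)\times\cF(k+1)\to\cF(k)\times\cF(k)$ can be chosen to preserve the union and the intersection of each pair.
\end{proposition}

\begin{proof}
Fix the intersection $C$ and the symmetric difference $D$ of a pair, so that $|D|=2j$ with $j=k-|C|\ge1$. Contract $C$ and restrict to $D$. Let $\Pi_i$ be the set of $i$-subsets of $D$ that are independent in this minor and have an independent complement. We need an injection $\Pi_{j-1}\to\Pi_j$.

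Zhao's inequality states that $|\Pi_j|\ge(1+1/k)|\Pi_{j-1}|$. The set $\Pi_i$ is either empty, or it is the set of common bases of the truncation to rank $i$ and the dual of the truncation to rank $2j-i$. Prefix counts are again numbers of common bases of minors, so $\Pi_i$ is approximable. Apply Theorem~\ref{thm:slack}, with $C$ and $D$ as part of the input. In the randomized case, increase $s$ by $2n$, so that one seed works for all $(C,D)$.
\end{proof}

\subsection{Removing the hypothesis}
We have not proved that the three defects are in $\sP$ unconditionally. The hypothesis is used only in Lemma~\ref{lem:derand}. Thus a deterministic approximation scheme for $e(P)$ would put $\PhiX$ in $\sP$ outright. The same holds for $\PhiS$ and a scheme for $N(a)$, and for $\PhiM$ and a scheme for $F(k)$. The injections are efficient in the formal sense of \S\ref{ss:inj}, but they are far from the local moves of classical bijective proofs.

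\subsection{Other functions}
Our results do not settle Stanley's inequality with exactly one further element in a prescribed position. This is the only case that lies between Theorem~\ref{thm:main} and \cite{CP24b}. They also do not cover the defect of \eqref{eq:ulc} itself, or the log-concavity of the coefficients of the chromatic polynomial. For the latter we do not know an FPRAS.

Finally, Theorem~\ref{thm:slack} does not answer the questions of Stanley \cite{Sta00} on Kronecker, plethysm and Schubert coefficients, since their known signed formulas can have exponential cancellation. See \cite{LP26} and \cite{HY26} for recent progress on these.

\end{document}
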